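\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\ct}{\mathbin{\square}}
\newcommand{\Hopf}{\mathsf{Hopf}}
\newcommand{\Hopfd}{\mathsf{Hopfd}}
\newcommand{\HM}{\mathsf{HMon}}
\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\Comod}{\mathsf{Comod}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Rep}{\underline{\mathrm{Rep}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
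\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Exactness for cocommutative Hopf algebroids]{Exactness for cocommutative Hopf algebroids and Hopf monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cocommutative Hopf algebroids over a commutative algebra $R$ form an exact protomodular category if and only if $R$ is von Neumann regular. When $R$ is the ground field, this is the theorem of Gran, Sterck and Vercruysse that cocommutative Hopf algebras form a semi-abelian category. We deduce it from a theorem on cocommutative Hopf monads, to which Newman's correspondence also extends. The same method shows that in every symmetric tensor category the cocommutative Hopf algebras whose identity component is a direct summand form a semi-abelian category. In Deligne's semisimple interpolation categories every cocommutative Hopf algebra has this property.
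\end{abstract}
\maketitle

\section{Introduction}

Cocommutative Hopf algebras over a field $K$ are the internal groups in cocommutative coalgebras, and much of elementary group theory carries over to them. Gran, Sterck and Vercruysse \cite{GSV} explained this by proving that their category $\Hopf_{K,coc}$ is semi-abelian \cite{JMT}. Their theorem removed the assumption of characteristic zero from \cite{GKV}, and it contains Takeuchi's theorem \cite{Ta} on the commutative case. Its main ingredient is Newman's bijection \cite{Ne} between Hopf subalgebras and left ideal coideals.

The theorem has since been extended to color Hopf algebras by Sciandra \cite{Sc}, and to Hopf algebras over a von Neumann regular ring by Forsman \cite{Fo}. Sciandra and Zuo \cite{SZ} treat Hopf monoids in an abelian symmetric monoidal category, taking as hypotheses two conditions of faithful flatness and faithful coflatness. In all these results the scalars are central. This excludes the enveloping algebra of a Lie algebra of derivations of a field $L$, formed over $L$, and the skew group algebra of a group of automorphisms of $L$. These are cocommutative Hopf \emph{algebroids} over $L$. For Hopf algebroids, correspondences of Newman's type were obtained in \cite{EGSV} under hypotheses of flatness and purity.

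Our first aim is to extend the theorem of \cite{GSV} to Hopf algebroids, over the largest possible class of bases. Let $R$ be a commutative algebra over a commutative ring $k$. The category of cocommutative Hopf algebroids over $R$ need not have a zero object. We show that it satisfies all the other axioms of a semi-abelian category \emph{if and only if} $R$ is von Neumann regular (Theorem \ref{algebroids}). The case $k=R=K$ is the theorem of \cite{GSV}. Over such a base we also obtain Newman's bijection and faithful flatness over every Hopf subalgebroid, with no further hypothesis. The positive statements are special cases of results on cocommutative Hopf monads (Theorem \ref{monads} and Corollary \ref{newman}), which hold whenever the ambient category satisfies a form of Nakayama's lemma.

Our second aim is a version of the theorem in an \emph{arbitrary} symmetric tensor category, with no assumption on flatness, growth or characteristic. We prove that the cocommutative Hopf algebras whose identity component is a direct summand always form a semi-abelian category (Theorem \ref{tensor}). This class contains all cocommutative Hopf algebras exactly when every idempotent commutative algebra of finite length has a unit. We verify that condition in Deligne's interpolation categories. We do not claim that it is necessary for the whole category of cocommutative Hopf algebras to be semi-abelian.

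Everything rests on one result about quotients of coalgebras, Proposition \ref{quotient}. Over a field it amounts to the classical theorem on flat equivalence relations on formal schemes \cite{Ga}. Our proof uses neither bases nor coradicals, and does not rely on Newman's theorem.

\section{Quotients of cocommutative coalgebras}

A \emph{ground category} is a Grothendieck abelian category $\M$ with a symmetric monoidal structure $(\ot,\one)$ that is exact and cocontinuous in each variable. We call the monomorphisms and epimorphisms of $\M$ \emph{injective} and \emph{surjective}. We fix, together with $\M$, a jointly faithful family of exact, cocontinuous, strong symmetric monoidal functors $\omega_i$ from $\M$ to ground categories. The family may consist of the identity alone. A property holds \emph{locally} if it holds after applying each $\omega_i$. These functors jointly detect exactness, and they commute with the constructions of this section, which involve only tensor products, finite limits and colimits.

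All coalgebras are counital and cocommutative. Their category $\Coalg(\M)$ is locally presentable \cite{Po}. Colimits and images are computed in $\M$, the product $C\times D$ is $C\ot D$, and pullbacks are cotensor products. We use generalized elements to describe morphisms between finite limits.

For $f\colon D\to C$, the corestriction functor $f_!$ on comodules has the right adjoint $f^*=D\ct_C-$. One calls $f$ \emph{coflat} if $f^*$ is exact, and \emph{faithfully coflat} if $f^*$ is also faithful. Both properties are stable under pullback. A faithfully coflat morphism is surjective, because the counit of an adjunction with faithful right adjoint is an epimorphism.

Let $D\subseteq C$ be a subcoalgebra and $N$ a $C$-comodule. We say that $N$ is \emph{supported on} $D$ if its coaction factors through $D\ot N$. For $n\geq1$ put
$$D_n=\ker\bigl(C\to C^{\ot n}\to (C/D)^{\ot n}\bigr),\qquad \Gamma^n_DN=D_n\ct_CN\subseteq N,$$
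and let $\widehat D=\bigcup_nD_n$ and $\Gamma_DN=\bigcup_n\Gamma_D^nN=\widehat D\ct_CN$. In $\M^{op}$ the object $C$ is a commutative algebra, $I=C/D$ is an ideal, and $\Gamma^n_DN$ is the module $N/I^nN$. The usual rules for ideals therefore give the following.
\begin{enumerate}[(F1)]
\item $\Gamma^{n+1}_DN/\Gamma^n_DN$ is supported on $D$. If $\Gamma^1_DN=0$, then $\Gamma_DN=0$.
\item For $f\colon C'\to C$ and $D'=f^{-1}(D)=C'\times_CD$, one has $f^*\Gamma^n_DN=\Gamma^n_{D'}f^*N$ and $f^{-1}(\widehat D)=\widehat{D'}$.
\item $\widehat{D\cap E}=\widehat D\cap\widehat E$, since $(I+J)^{2n}\subseteq I^n+J^n\subseteq(I+J)^n$.
\end{enumerate}
A decomposition $C=C'\oplus C''$ into subcoalgebras splits every $C$-comodule naturally. Hence the \emph{complement} $C''$ is determined by $C'$, complements are preserved by inverse images, and $\widehat{C'}=C'$.

\begin{definition}
A subcoalgebra $D\subseteq C$ is \emph{isolated} if $\widehat D$ locally has a complement in $C$. A coalgebra $C$ is \emph{formal} if its diagonal $\Delta_C$ is isolated in $C\times C$.
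\end{definition}

By (F2) and (F3), inverse images and finite intersections of isolated subcoalgebras are isolated. Thus formal coalgebras are closed under subcoalgebras and finite limits.

\begin{lemma}\label{nak}
Let $C$ be a formal coalgebra and $N,P$ two $C$-comodules.
\begin{enumerate}[(i)]
\item If $N\ct_CP=0$, then $N\ct_CP'=0$ for every quotient $P'$ of $P$.
\item If $f\colon D\to C$ is surjective and $f^*N=0$, then $N=0$.
\item Every monomorphism $f\colon D\to C$ in $\Coalg(\M)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The functor $\Gamma=\Gamma_{\Delta_C}$ on $C\times C$-comodules is exact, being locally the projection onto a summand. We have $\Gamma^1(N\ot P)=N\ct_CP=0$, so $\Gamma(N\ot P)=0$ by (F1). Its quotient $\Gamma(N\ot P')$ vanishes too, and contains $N\ct_CP'$.

$(ii)$ Take $P=D$ and $P'=C$.

$(iii)$ Replacing $C$ by the image, we may assume that $f$ is surjective. Then $f^*(\ker f)$ is the kernel of a projection $D\ct_CD\to D$. This projection is invertible because $f$ is a monomorphism. So $\ker f=0$ by $(ii)$.
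\end{proof}

Let $E\subseteq X\times X$ be a subcoalgebra that is an equivalence relation, with coflat projections $d_0,d_1\colon E\to X$. We call $E$ a \emph{coflat equivalence relation}. An \emph{equivariant comodule} is a module over the exact monad $d_{0!}d_1^*=E\ct_X-$ on $\Comod(X)$. Equivalently, it is an $X$-comodule $N$ with an isomorphism $\theta\colon d_1^*N\to d_0^*N$ satisfying the cocycle condition. Equivariant comodules form an abelian category $\Comod(X)^E$, and its forgetful functor is faithful and exact.

\begin{proposition}\label{quotient}
Let $E$ be a coflat equivalence relation on $X$ that is isolated in $X\times X$, and let $q\colon X\to Z$ be its coequalizer. Then $Z$ is formal and
$$q^*\colon\Comod(Z)\to\Comod(X)^E$$
is an equivalence. Moreover $q$ is faithfully coflat, with kernel pair $E$.
\end{proposition}

\begin{proof}
Locally we write $X\times X=\widehat E\oplus Y$.

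\emph{Step 1: $Z$ is formal.} We work locally. The two inverse images of $E$ under $E\times E\rightrightarrows X\times X$ coincide, by symmetry and transitivity. The same then holds for $\widehat E$ and for $Y$. So this reflexive pair is a direct sum of two pairs, and its coequalizer splits as $Z\times Z=Z'\oplus Z''$, where $Z'$ is the image of $\widehat E$. The image of $E$ is $\Delta_Z$, so $\Delta_Z\subseteq Z'\subseteq\widehat{\Delta_Z}$ by (F2). Since $\widehat{Z'}=Z'$, we get $\widehat{\Delta_Z}=Z'$.

\emph{Step 2: homology.} Let $E^{(n)}$ be the coalgebra of tuples $(x_0,\dots,x_n)$ of related elements. For an equivariant comodule $N$, let
$$B_n(N)=E\ct_X\cdots\ct_XE\ct_XN$$
be the pullback of $N$ along the last projection $E^{(n)}\to X$. The $i$-th face map forgets $x_i$, using the action when $i=n$. This gives a complex of $Z$-comodules, whose homology we denote by $H_n(N)$. By coflatness the complex is an exact functor of $N$, so there are long exact homology sequences. Homology also commutes with directed unions. The functor $H_0$ is left adjoint to $q^*$.

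We use the same notation for the coflat equivalence relation $X\times E$ on $X\times X$, which acts on the second factor.

\emph{Step 3: comodules near $E$.} Let $P$ be an equivariant comodule for $X\times E$. Suppose first that $P$ is supported on $E$. The relation induced on $E$ is the kernel pair of $d_0\colon E\to X$, and $d_0$ has the section $\delta(x)=(x,x)$. Pulling $\theta$ back along $(x,y)\mapsto((x,y),(x,x))$ gives an equivariant isomorphism $P\cong d_0^*\delta^*P$. So $B(P)$ is the \v Cech complex of the split epimorphism $d_0$ with coefficients in $\delta^*P$, and $\delta$ provides an extra degeneracy. Therefore $H_0(P)=\delta^*P$ and $H_n(P)=0$ for $n>0$.

Now let $P$ be arbitrary. Both inverse images of $E$ in $X\times E$ equal $E^{(2)}$. By (F2) the subcomodules $\Gamma^m_EP$ are therefore equivariant. By (F1) the previous case applies to their successive quotients. Induction on $m$ and passage to the union give
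\begin{equation}\label{near}
H_n(\Gamma_EP)=0\quad(n>0),\qquad \delta^*\Gamma^1_EP\subseteq H_0(\Gamma_EP).
\end{equation}

\emph{Step 4: $H_0$ is exact and faithful.} Let $N\in\Comod(X)^E$ and take $P=X\ot N$. Then $H_n(P)=X\ot H_n(N)$ and $\delta^*\Gamma^1_EP=\delta^*d_1^*N=N$.

Locally, the relation $X\times E$ is the direct sum of its restrictions to $\widehat E$ and to $Y$. So its coequalizer splits as $X\times Z=W'\oplus W''$, where $W'$ is the image of $\widehat E$. Likewise $P=\Gamma_EP\oplus P''$ equivariantly, and
$$X\ot H_n(N)=H_n(\Gamma_EP)\oplus H_n(P''),$$
with summands supported on $W'$ and $W''$ respectively.

For $n=0$, \eqref{near} now shows that $N$ embeds in $X\ot H_0(N)$. For $n>0$, it shows that $X\ot H_n(N)$ is supported on $W''$. The graph $(1,q)\colon X\to X\times Z$ factors through $W'$, so
$$q^*H_n(N)=(1,q)^*(X\ot H_n(N))=0\qquad(n>0).$$
These two conclusions hold locally, hence in $\M$. By Step 1 and Lemma \ref{nak}$(ii)$, $H_n(N)=0$ for $n>0$. Thus $H_0$ is exact, and it annihilates no non-zero object.

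\emph{Step 5: conclusion.} The counit $H_0q^*V\to V$ is invertible for a cofree comodule $V=Z\ot A$, since $H_0(X\ot A)=Z\ot A$. Every comodule is the kernel of a morphism between cofree ones, and $H_0q^*$ is left exact. So the counit is always invertible. As $H_0$ reflects isomorphisms, a triangle identity shows that the unit is invertible too. Hence $q^*$ is an equivalence and $q$ is faithfully coflat. Finally, the unit at the free equivariant comodule $E$ is the canonical morphism $E\to X\ct_ZX$.
\end{proof}

\begin{corollary}\label{surjections}
Let $f\colon X\to Y$ be a surjective morphism of coalgebras. If $Y$ is formal and the kernel pair of $f$ is coflat, then $f$ is faithfully coflat and is the coequalizer of its kernel pair.
\end{corollary}

\begin{proof}
The kernel pair is the inverse image of $\Delta_Y$, so it is isolated. Let $q\colon X\to Z$ be its coequalizer and write $f=mq$. The morphism $X\times_YX\to Z\times_YZ$ is a composite of two pullbacks of $q$, hence is surjective. It equalizes the two projections to $Z$. These projections are therefore equal, and $m$ is a monomorphism. By Lemma \ref{nak}$(iii)$ the surjection $m$ is invertible.
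\end{proof}

\section{$\Gpd^f_G(\M)$ is an exact protomodular category}

A finitely complete category is \emph{regular} if its morphisms factor as regular epimorphisms followed by monomorphisms, stably under pullback. It is \emph{exact} if in addition all equivalence relations are kernel pairs. Slices and coslices of an exact category are exact, and its abelian group objects form an abelian category \cite{Ba}.

A finitely complete category is \emph{protomodular} if pulling back split epimorphisms along any morphism is a conservative functor. By Bourn \cite{Bo}, the internal groupoids with a fixed object of objects in any finitely complete category form a protomodular category. An exact protomodular category with a zero object and binary coproducts is \emph{semi-abelian}.

\begin{definition}
A ground category is \emph{admissible} if all subcoalgebras of formal coalgebras are isolated. It is \emph{Nakayama} if all subcoalgebras of all coalgebras are isolated.
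\end{definition}

A Nakayama category is admissible, and all its coalgebras are formal. The category $\Vect_K$ is Nakayama. Indeed, a cocommutative coalgebra is the direct sum of its irreducible components, and $\widehat D$ is the sum of those meeting $D$ \cite{Sw}. It follows that $\M$ is Nakayama whenever the $\omega_i$ take values in vector spaces. This applies to modules over a commutative von Neumann regular ring $R$, using the functors $R/\mathfrak m\ot_R-$ for the maximal ideals $\mathfrak m$. Further examples are given in Section \ref{sec:tensor}.

We call a coalgebra $G$ \emph{coregular} if $\ct_G$ is exact in each variable. The coalgebra $\one$ is an example. Let $\Gpd_G(\M)$ be the category of internal groupoids in $\Coalg(\M)$ with object of objects $G$, and of internal functors that are the identity on $G$. We denote a groupoid by its coalgebra of arrows $H$, and we write $hh'$ for the composite when $t(h)=s(h')$. Pullbacks are computed in $\Coalg(\M)$, and the terminal object is $G\times G$. The category $\Gpd_G(\M)$ is complete and accessible \cite{MP}, hence locally presentable.

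When $G$ is formal, the groupoids with $H$ formal make up a full subcategory $\Gpd^f_G(\M)$, closed under finite limits. Its monomorphisms are the injective morphisms, by Lemma \ref{nak}$(iii)$.

\begin{lemma}\label{coflat}
If $G$ is formal and coregular, every equivalence relation $E$ on an object $H$ of $\Gpd^f_G(\M)$ is a coflat equivalence relation on the coalgebra $H$.
\end{lemma}

\begin{proof}
Let $L$ be the subcoalgebra of arrows $l$ with $(1_{s(l)},l)\in E$. The morphism $H\times_GL\to E$, $(h,l)\mapsto(h,hl)$, has the inverse $(h,h')\mapsto(h,h^{-1}h')$. So $d_0\colon E\to H$ is a pullback of $s\colon L\to G$, which is coflat by coregularity. By symmetry $d_1$ is coflat.
\end{proof}

\begin{proposition}\label{regular}
If $G$ is formal and coregular, then $\Gpd^f_G(\M)$ is regular. Its regular epimorphisms are the surjective morphisms, and they are faithfully coflat.
\end{proposition}

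\begin{proof}
Let $f\colon H\to Q$ be a morphism. By coregularity $H\ct_GH\to f(H)\ct_Gf(H)$ is surjective. Hence $f(H)$ is a subgroupoid of $Q$, and $f$ factors as a surjection followed by an injection. In particular regular epimorphisms are surjective.

Suppose that $f$ is surjective. By Lemma \ref{coflat} and Corollary \ref{surjections}, it is faithfully coflat and is the coequalizer of its kernel pair in $\Coalg(\M)$. Let $g$ be a coalgebra morphism such that $gf$ is a morphism of groupoids. Then $g$ is a morphism of groupoids, since $f$ and $f\ct_Gf$ are surjective. So $f$ is a regular epimorphism. Its pullbacks are faithfully coflat, hence surjective.
\end{proof}

\begin{theorem}\label{groupoids}
If $\M$ is admissible and $G$ is formal and coregular, then $\Gpd^f_G(\M)$ is exact and protomodular.
\end{theorem}

\begin{proof}
Protomodularity is inherited from $\Gpd_G(\M)$. Let $E$ be an equivalence relation on $H$. It is coflat by Lemma \ref{coflat}, and isolated in $H\times H$ by admissibility. By Proposition \ref{quotient} it is the kernel pair of its coequalizer $q\colon H\to Z$ in $\Coalg(\M)$, and $Z$ is formal.

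The source, target, identities and inversion of $H$ descend to $Z$. The functor $\ct_G$ is exact in each variable, so it preserves reflexive coequalizers. Hence
$$E\ct_GE\rightrightarrows H\ct_GH\to Z\ct_GZ$$
is a coequalizer. Since $E$ is closed under composition, the composition of $H$ descends as well. The groupoid axioms hold in $Z$ because all cotensor powers of $q$ are surjective. Thus $E$ is a kernel pair in $\Gpd^f_G(\M)$.
\end{proof}

For $G=\one$, the category $\Gpd_G(\M)$ is the category $\Hopf_{coc}(\M)$ of cocommutative Hopf algebras in $\M$. It has the zero object $\one$, and its abelian group objects are its commutative members. We obtain the following.

\begin{corollary}\label{hopf}
If $\M$ is Nakayama, then $\Hopf_{coc}(\M)$ is semi-abelian, and the commutative cocommutative Hopf algebras in $\M$ form an abelian category.\qed
\end{corollary}

Coregularity cannot be omitted, even over a field.

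\begin{proposition}
Let $G$ be a cocommutative coalgebra over a field $K$. Then $\Gpd_G(\Vect_K)$ is exact if and only if $G$ is cosemisimple.
\end{proposition}

\begin{proof}
A cosemisimple coalgebra is coregular, so one implication is Theorem \ref{groupoids}. Assume exactness. The slice over the discrete groupoid is the category of groups in $\Coalg(\Vect_K)/G$. The commutative ones therefore form an abelian category.

Let $D$ be the coradical of $G$, and let $g$ generate a cyclic group of prime order $\ell\neq\operatorname{char}K$. The subgroup $G\oplus\bigoplus_{0<j<\ell}Dg^j$ of $G\ot K[\langle g\rangle]$ is the kernel of a morphism $\varphi$ to some group $Q$ over $G$. Let $e$ be the unit section of $Q$ and put $u=\varphi(-\ot g)$. Then $u^\ell=e$ for convolution, and the equalizer of $u$ and $e$ is $D$.

The colinear map $\delta=u-e$ vanishes on $D$, so its higher convolution powers vanish on $D_2$. On $D_2$ we get $e=u^\ell=e+\ell\delta$, so $u=e$ there and $D_2=D$. The coradical filtration exhausts $G$, hence $G=D$.
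\end{proof}

\section{Cocommutative Hopf monads}

We follow the terminology of \cite{BLV}. A \emph{bimonad} on $\M$ is an opmonoidal monad $(T,\mu,\eta)$, with structure maps $T_2(X,Y)\colon T(X\ot Y)\to TX\ot TY$ and $T\one\to\one$. It is \emph{cocommutative} if $T_2$ commutes with the symmetry. A cocommutative bimonad is a \emph{Hopf monad} if the fusion operator
$$(1\ot\mu_Y)\,T_2(X,TY)\colon T(X\ot TY)\to TX\ot TY$$
is invertible. Write $F\dashv U\colon\M^T\to\M$ for the adjunction with the category of $T$-modules. We use two known facts.
\begin{enumerate}[(M1)]
\item Cocommutative bimonad structures on a monad $T$ correspond to liftings of the symmetric monoidal structure to $\M^T$. A morphism of monads is opmonoidal exactly when restriction along it is strict monoidal \cite{Mo,BLV}.
\item A cocommutative bimonad is a Hopf monad if and only if the canonical morphisms $F(X\ot UV)\to FX\ot V$ are invertible. On a closed category, this holds if and only if $\M^T$ is closed and $U$ preserves internal Homs \cite[Sections 2 and 3]{BLV}.
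\end{enumerate}

Let $\HM(\M)$ be the category of cocommutative Hopf monads on $\M$ whose underlying functor is faithful, exact and cocontinuous. For instance, it contains $H\ot-$ for every $H$ in $\Hopf_{coc}(\M)$.

Fix $T\in\HM(\M)$. Then $\N=\M^T$ is a ground category, which we equip with the functors $\omega_iU$. It is Nakayama if $\M$ is. The object $G=F\one$ is a coalgebra in $\N$, with counit $p\colon G\to\one$. The next lemma is a monoidal form of the theorem on Hopf modules in \cite[Section 6]{BLV}.

\begin{lemma}\label{hopfmodules}
The functor $F$ induces a symmetric monoidal equivalence $\M\simeq(\Comod_\N(G),\ct_G)$, which identifies the bimonad $T$ with $p^*p_!$. In particular $G$ is coregular.
\end{lemma}

\begin{proof}
The functor $F$ is exact and faithful, hence comonadic. By (M2) the comonad $FU$ is $G\ot-$. So $X\mapsto FX$, with coaction $F_2(\one,X)$, is an equivalence onto $\Comod_\N(G)$. The objects $UV$ correspond to the cofree comodules. Thus every object of $\M$ is the kernel of a morphism between objects of this form.

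By coassociativity and symmetry, $F_2(X,Y)$ factors through a $G$-colinear morphism $F(X\ot Y)\to FX\ct_GFY$. This is invertible for $Y=UV$ by (M2), and then for all $Y$ by left exactness. So the equivalence is symmetric monoidal. It identifies the opmonoidal functor $F$ with $p_!$, and hence $T$ with $p^*p_!$.
\end{proof}

The link between the Hopf condition and groupoids is familiar in other settings, see \cite{Sp}. We need it in the following form.

\begin{proposition}\label{dictionary}
There is an equivalence $\HM(\M)/T\simeq\Gpd_G(\N)$, which sends $S$ to a groupoid with coalgebra of arrows $F(S\one)$.
\end{proposition}

\begin{proof}
Identify $\M$ with $\Comod_\N(G)$. By a \emph{span} we mean a morphism $(s,t)\colon C\to G\times G$ in $\Coalg(\N)$. It defines the symmetric opmonoidal endofunctor $S_C=s_!t^*=C\ct_G-$ of $\M$. We have $T=S_{G\times G}$, so $S_C$ comes with an opmonoidal transformation to $T$. Associativity of cotensor products gives coherent isomorphisms $S_CS_{C'}\cong S_{C\times_GC'}$.

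Conversely, let $S$ be a symmetric opmonoidal endofunctor with an opmonoidal transformation $\varphi\colon S\to T$. Then $C=S\one$ is a span through $\varphi_\one$, and we have
$$\kappa_X=(1\ot\varphi_X)\,S_2(\one,X)\colon SX\longrightarrow S\one\ct_{T\one}TX=S_CX.$$
The transformation $\kappa$ lies over $T$, is natural in $S$, and is the canonical isomorphism when $S=S_C$. It is also opmonoidal. Indeed, $S_CX\ot S_CY$ embeds in $S\one\ot TX\ot S\one\ot TY$. By coassociativity and symmetry, both morphisms to be compared then become the iterated structure map
$$S(X\ot Y)\to S\one\ot SX\ot S\one\ot SY$$
followed by $1\ot\varphi_X\ot1\ot\varphi_Y$.

It follows that $C\mapsto S_C$ is fully faithful, and that its essential image consists of the pairs $(S,\varphi)$ with $\kappa$ invertible. This embedding is compatible with composition. So internal categories with object of objects $G$ correspond to the cocommutative bimonads over $T$ with $\kappa$ invertible.

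Let $S$ be in $\HM(\M)/T$. Each $UV$ is an $S$-module through $\varphi$. By (M2) for $S$ and for $T$, the morphism $\kappa_{UV}$ is identified with the isomorphism $S\one\ot UV\cong S\one\ct_{T\one}(T\one\ot UV)$. By left exactness every $\kappa_X$ is invertible.

In the other direction, let $H$ be an internal category. The functor $S_H$ is exact and cocontinuous, because $G$ is coregular. It is faithful, because the injective unit $X\to TX$ factors through $S_HX$. It remains to decide when it is a Hopf monad. Consider
$$\gamma\colon H\times_{t,s}H\to H\times_{s,s}H,\qquad(a,b)\mapsto(a,ab),$$
which is invertible exactly when $H$ is a groupoid. Let $W$ be the cotensor product, over $H\times_{s,s}H$, of the pullbacks of $X$ and $Y$ along the two target maps. The underlying $G$-comodules of $W$ and $\gamma^*W$ are $S_HX\ot S_HY$ and $S_H(X\ot S_HY)$, and the fusion operator is the counit $\gamma_!\gamma^*W\to W$. This is invertible if $\gamma$ is, and it equals $\gamma$ when $X=Y=\one$.
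\end{proof}

\begin{theorem}\label{monads}
Let $\M$ be Nakayama and $T\in\HM(\M)$. Then $\HM(\M)/T$ is exact, protomodular and locally presentable. A morphism $S\to S'$ is a regular epimorphism (a monomorphism) if and only if $S\one\to S'\one$ is surjective (injective).
\end{theorem}

\begin{proof}
The category $\N$ is Nakayama and $G$ is coregular. Combine Proposition \ref{dictionary} with Theorem \ref{groupoids} and Proposition \ref{regular}, recalling that $F$ is exact and faithful.
\end{proof}

When $T$ is the identity, this is Corollary \ref{hopf}. Newman's theorem extends as follows. A \emph{Hopf submonad} of $T$ is a subobject of $T$ in $\HM(\M)/T$.

\begin{corollary}\label{newman}
Let $\M$ be Nakayama and $T\in\HM(\M)$. The Hopf submonads $S$ of $T$ correspond bijectively to the quotient coalgebras of $F\one$ in $\M^T$. For each such $S$, the induction functor $\M^S\to\M^T$ is exact and faithful.
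\end{corollary}

\begin{proof}
Hopf submonads correspond to subobjects of the terminal groupoid $G\times G$, that is, to equivalence relations $E$ on $G$. All of these are coflat and isolated. By Proposition \ref{quotient} and Corollary \ref{surjections}, coequalizers and kernel pairs give inverse bijections between them and the quotients $Z$ of $G$.

Moreover $\M^S=\Comod_\N(G)^E\simeq\Comod_\N(Z)$. Under this equivalence the restriction functor $\N\to\M^S$ becomes $Z\ot-$. Its left adjoint is the forgetful functor, which is exact and faithful.
\end{proof}

\section{Exactness of $\Hopfd_{R,coc}$}

Let $k\to R$ be any homomorphism of commutative rings. A \emph{cocommutative bialgebroid} over $R$ is a $k$-algebra $H$ with a $k$-algebra morphism $R\to H$ and a cocommutative coalgebra structure on the left $R$-module $H$. In Sweedler notation, these must satisfy
\begin{gather*}
h_1r\ot h_2=h_1\ot h_2r,\qquad\Delta(hh')=h_1h'_1\ot h_2h'_2,\qquad\Delta(1)=1\ot1,\\
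\epsilon(hh')=\epsilon(h\epsilon(h')),\qquad\epsilon(1)=1,
\end{gather*}
for $h,h'\in H$ and $r\in R$. It is a \emph{Hopf algebroid} \cite{Sb} if the map
$$H_R\ot_R{}_RH\to{}_RH\ot_R{}_RH,\qquad h\ot h'\mapsto h_1\ot h_2h'$$
is bijective. Morphisms are the algebra morphisms under $R$ that are coalgebra morphisms. We denote this category by $\Hopfd_{R,coc}$, leaving $k$ implicit. Its initial object is $R$.

By the Eilenberg--Watts theorem, $H\mapsto H\ot_R-$ identifies $\Hopfd_{R,coc}$ with the category of $k$-linear cocontinuous cocommutative Hopf monads on $\Mod_R$. The axioms above are those of such a monad, evaluated at the generator $R$.

\begin{lemma}\label{presentable}
The category $\Hopfd_{R,coc}$ is locally presentable. In particular it has a terminal object.
\end{lemma}

\begin{proof}
A cocommutative bimonad structure on $H\ot_R-$ consists of four morphisms between accessible functors of the $R\ot_kR$-module $H$, subject to equations. The Hopf axiom inverts one further morphism of this kind. Accessible categories are closed under inserters, equifiers and inverters \cite{MP}, so $\Hopfd_{R,coc}$ is accessible.

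Given a diagram $(H_j)$ of Hopf algebroids, let $H$ be its colimit in $k$-algebras under $R$. An $H$-module is an $R$-module with compatible actions of the $H_j$. By (M1), the tensor product over $R$ of two $H$-modules $V,W$ is again an $H$-module. Hence $H$ is a cocommutative bialgebroid, and it is the colimit among bialgebroids.

By (M2), each $H_j$ acts on $\operatorname{Hom}_R(V,W)$. By the universal property of the internal Hom, this is the only action for which evaluation is $H_j$-linear. These actions are therefore compatible, and they define the internal Hom of $H$-modules. By (M2) again, $H$ is a Hopf algebroid. So the category is cocomplete.
\end{proof}

\begin{theorem}\label{algebroids}
For a homomorphism of commutative rings $k\to R$, the following conditions are equivalent:
\begin{enumerate}[(a)]
\item $R$ is von Neumann regular;
\item $\Hopfd_{R,coc}$ is exact, protomodular and cocomplete;
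\item $\Hopfd_{R,coc}$ is exact.
\end{enumerate}
When they hold, the regular epimorphisms are the surjections and the monomorphisms are the injections. Moreover, for every Hopf algebroid $B$ the category of split epimorphisms onto $B$, with chosen sections, is semi-abelian.
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$. The ground category $\Mod_R$ is Nakayama. For a Hopf algebroid $H$, the functor $H\ot_R-$ is exact since all $R$-modules are flat. It is faithful, since $R\to H$ is injective and all injections of $R$-modules are pure.

Let $T$ be the monad of the terminal Hopf algebroid. Every $S$ in $\HM(\Mod_R)/T$ is $k$-linear, because $\kappa$ embeds $SX$ naturally in $SR\ot_RTX$. Thus $\Hopfd_{R,coc}\simeq\HM(\Mod_R)/T$. Theorem \ref{monads} gives $(b)$, together with the description of regular epimorphisms and monomorphisms. The category of split epimorphisms onto $B$ is a coslice of a slice. It inherits the properties in $(b)$ and has the zero object $B$.

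$(b)\Rightarrow(c)$ is trivial.

$(c)\Rightarrow(a)$. A morphism $H\to R$ must be $\epsilon$. If $\epsilon$ is multiplicative, then $hr=\epsilon(h_1r)h_2=rh$. So the slice over $R$ is the category of cocommutative Hopf $R$-algebras, and it is exact. Its abelian group objects form an abelian category. The dual category, that of commutative affine group schemes over $R$, is then abelian too.

Let $I$ be an ideal of $R$ and $\ell$ a prime. The constant group scheme $\mathbb Z/\ell$ has the closed subgroup $\operatorname{Spec}(R\times(R/I)^{\ell-1})$. This subgroup must be the kernel of a morphism $\varphi\colon\mathbb Z/\ell\to\operatorname{Spec}A$. The point $u=\varphi(1)\colon A\to R$ satisfies $u^\ell=\epsilon$. It agrees with the unit exactly on the subscheme $\operatorname{Spec}R/I$, which means that $\delta=u-\epsilon$ has image $I$.

Modulo $I^2$, convolution gives $\epsilon=(\epsilon+\delta)^\ell=\epsilon+\ell\delta$. Hence $\ell I\subseteq I^2$. Taking $\ell=2$ and $\ell=3$, we find $I=I^2$ for every ideal $I$. So $R$ is von Neumann regular.
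\end{proof}

\begin{corollary}
Let $H$ be a cocommutative Hopf algebroid over a von Neumann regular ring $R$. For a Hopf subalgebroid $L$ put $L^+=L\cap\ker\epsilon$. The maps
$$L\mapsto HL^+,\qquad I\mapsto\{h\in H\mid\overline{h_1}\ot h_2=\overline1\ot h\ \text{ in }H/I\ot_RH\}$$
are inverse bijections between the Hopf subalgebroids of $H$ and its left ideal coideals. Moreover $H$ is a faithfully flat right module over every Hopf subalgebroid.
\end{corollary}

\begin{proof}
Apply Corollary \ref{newman} to $T=H\ot_R-$, for which $G=H$. The equivalence relation attached to $L$ is $H\ot_RL$, embedded in $G\times G$ by $h\ot l\mapsto h_1\ot h_2l$. Its projections send $h\ot l$ to $h\epsilon(l)$ and $hl$, so its coequalizer is $H/HL^+$. By purity of $R\to H$, an element $h$ lies in $L$ if and only if $1\ot h$ lies in this relation. The relation equals $H\ct_{H/HL^+}H$, which gives the stated inverse. The induction functor is $H\ot_L-$.
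\end{proof}

\section{Hopf algebras in symmetric tensor categories}\label{sec:tensor}

A \emph{symmetric tensor category} here means an essentially small rigid abelian symmetric monoidal category $\V$ whose objects have finite length. Then $\Ind\V$ is a ground category, and we take the identity as the only functor $\omega_i$. Consider the following condition.
\begin{enumerate}
\item[(N)] Every commutative associative algebra $I$ in $\V$, not assumed unital, whose multiplication $I\ot I\to I$ is an epimorphism has a unit.
\end{enumerate}

\begin{lemma}\label{admissible}
The category $\Ind\V$ is always admissible. It is Nakayama if and only if $\V$ satisfies \textup{(N)}.
\end{lemma}

\begin{proof}
Let $D\subseteq C$ be coalgebras. For $Y\subseteq C$ of finite length, $\Delta^{-1}(C\ot Y)$ is a subcomodule of $C$ contained in $Y$. By cocommutativity it is a subcoalgebra. So $C$ is the directed union of its subcoalgebras $C'$ of finite length. Suppose that $D\cap C'$ is isolated in $C'$ for all of them. The complements are compatible, by uniqueness, and their union is a complement of $\widehat D$.

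We may therefore assume that $C=A^*$ and $D=(A/J)^*$, for an ideal $J$ of a commutative algebra $A$ in $\V$. The powers of $J$ stabilize at an ideal $I=I^2$, and $\widehat D=(A/I)^*$. So $D$ is isolated if and only if $I$ has a complementary ideal, that is, has a unit. Thus (N) implies that $\Ind\V$ is Nakayama. The converse follows by taking $A=\one\oplus I$.

Now assume only that $C$ is formal. Let $A$ act on $I\ot I^*$ through the first factor, so that $A/I\ot_A(I\ot I^*)=0$. The action morphism $A\to I\ot I^*$ is $A$-linear, and its kernel is the annihilator $I'$ of $I$. The dual of Lemma \ref{nak}$(i)$ gives $A/I\ot_AA/I'=0$, that is, $I+I'=A$. Since $II'=0$, we conclude that $A=I\oplus I'$.
\end{proof}

For $H$ in $\Hopf_{coc}(\Ind\V)$, the \emph{identity component} is $H^0=\widehat\one\subseteq H$. It is a normal subgroup of the internal group $H$, as one sees by applying (F2) and (F3) to multiplication, inversion and conjugation. The diagonal is the inverse image of $\one$ under $(x,y)\mapsto x^{-1}y$, and $\one$ is the inverse image of the diagonal under $x\mapsto(1,x)$. Hence $H$ is formal if and only if $H^0$ is a direct summand of the coalgebra $H$.

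\begin{proposition}\label{coproducts}
The coproduct in $\Hopf_{coc}(\Ind\V)$ of two formal Hopf algebras is formal.
\end{proposition}

\begin{proof}
Write $H_j=H_j^0\oplus H_j^c$ for $j=1,2$. The coproduct $P$ is the coproduct of the underlying algebras, to which comultiplication, counit and antipode extend.

Let $\Pi_j=H_j/H_j^0$ be the quotient given by Theorem \ref{groupoids}. The pair $H_j\times H_j^0\rightrightarrows H_j$ respects the decomposition of $H_j$. So $\Pi_j=\one\oplus\Pi_j^c$, where $\Pi_j^c$ is the image of $H_j^c$.

The coproduct $\Pi$ of the augmented algebras $\Pi_1,\Pi_2$ is the direct sum of the alternating tensor words in their augmentation ideals. The maps $x\mapsto x-\epsilon(x)1$ identify $\Pi^c_j$ with these ideals, and this substitution is unitriangular with respect to word length. So $\Pi$ is also the direct sum of the alternating words in $\Pi_1^c$ and $\Pi_2^c$. These are subcoalgebras. Hence $\Pi=\one\oplus\Pi^c$ as a coalgebra, where $\Pi^c$ is the sum of the non-empty words.

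Let $w$ range over the alternating products of the images of $H_1^c$ and $H_2^c$ in $P$, including the empty product. We claim that $P=\sum_wP^0w$. By normality $wH_j^0\subseteq wP^0\subseteq P^0w$. If $w$ does not end in $H_j^c$, this gives $wH_j\subseteq P^0w+wH_j^c$. If $w=w'H_j^c$, then $wH_j\subseteq w'H_j$ and the previous case applies to $w'$. So the sum contains the unit and is stable under right multiplication by $H_1$ and $H_2$. This proves the claim.

The morphism $\pi\colon P\to\Pi$ gives a decomposition $P=\pi^{-1}(\one)\oplus\pi^{-1}(\Pi^c)$. The first summand contains $P^0$, by (F2). The second then contains $P^0w$ for every non-empty $w$. By the claim, $P^0=\pi^{-1}(\one)$, which is a direct summand.
\end{proof}

\begin{theorem}\label{tensor}
Let $\V$ be any symmetric tensor category. The cocommutative Hopf algebras $H$ in $\Ind\V$ for which $H^0$ is a direct summand of the coalgebra $H$ form a semi-abelian category. This category is all of $\Hopf_{coc}(\Ind\V)$ if and only if $\V$ satisfies \textup{(N)}.
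\end{theorem}

\begin{proof}
The category in question is $\Gpd^f_\one(\Ind\V)$, and it is pointed. It is exact and protomodular by Theorem \ref{groupoids} and Lemma \ref{admissible}. It has binary coproducts by Proposition \ref{coproducts}.

Under (N) all coalgebras are formal. Conversely, suppose that all cocommutative Hopf algebras are formal. The forgetful functor on coalgebras has a right adjoint $Q$, by local presentability. Each $Q(X)$ is a Hopf algebra, since it represents the group-valued functor $\operatorname{Hom}(-,X)$. The unit $C\to Q(C)$ is split injective in $\Ind\V$. So every coalgebra $C$ is formal. By Lemma \ref{admissible}, $\Ind\V$ is then Nakayama and (N) holds.
\end{proof}

We finish by verifying (N) in interpolation categories. Their realization in ultraproducts is due to Deligne \cite{De}, see also \cite{Ha}. A similar transfer argument is applied to subalgebras of \'etale algebras in \cite{ES}.

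\begin{lemma}\label{ultra}
Suppose that $\V$ has an exact faithful symmetric monoidal functor to an ultraproduct of symmetric tensor categories satisfying \textup{(N)}. Then $\V$ satisfies \textup{(N)}.
\end{lemma}

\begin{proof}
The ultraproduct is rigid and abelian, with componentwise kernels and cokernels. It satisfies (N), since the units of almost all components define a unit.

For a commutative algebra $I$, let $E\subseteq I\ot I^*$ be the object of $I$-linear endomorphisms of $I$. It is the kernel of the morphism to $I\ot I^*\ot I^*$ that expresses $f(ab)-af(b)$. Multiplication defines $\lambda\colon I\to E$. If $I$ has a unit, evaluation at the unit inverts $\lambda$. If $\lambda$ is invertible, then $\lambda^{-1}(\mathrm{id})$ is a unit. An exact faithful symmetric monoidal functor preserves $\lambda$, preserves epimorphisms and reflects isomorphisms. So it reflects (N).
\end{proof}

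\begin{corollary}
Let $\V$ be one of Deligne's complex categories $\Rep(S_t)$ with $t\notin\mathbb N$, or $\Rep(GL_t)$ or $\Rep(O_t)$ with $t\notin\mathbb Z$, or the abelian envelope of $\Rep(GL_t)$ with $t\in\mathbb Z$. Then $\Hopf_{coc}(\Ind\V)$ is semi-abelian, and Theorem \ref{monads} and Corollary \ref{newman} hold for $\Ind\V$.
\end{corollary}

\begin{proof}
If $t$ is transcendental, put $K_i=\overline{\mathbb Q}$ and $n_i=i$. If $t$ has minimal polynomial $f\in\mathbb Z[x]$, choose distinct primes $p_i$ and integers $n_i\geq i$ with $p_i\mid f(n_i)$, and put $K_i=\overline{\mathbb F}_{p_i}$. A non-principal ultraproduct of the $K_i$ is algebraically closed, of characteristic zero and of the cardinality of $\mathbb C$. So it is isomorphic to $\mathbb C$, by an isomorphism sending $(n_i)$ to $t$.

Let $\mathcal U$ be the ultraproduct of the categories of finite dimensional $K_i$-vector spaces. Its object $X=(K_i^{n_i})$ is an \'etale algebra of dimension $t$. It carries a non-degenerate symmetric form, and no Schur functor annihilates it. The three Deligne categories are freely generated by an \'etale algebra, an object, and an object with a non-degenerate symmetric form, each of dimension $t$ \cite{De}. So $X$ defines a symmetric monoidal functor from each of them to $\mathcal U$.

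For the parameters listed these categories are semisimple, and the functor is exact. For $t\in\mathbb Z$, the functor defined by an object annihilated by no Schur functor extends to an exact one on the abelian envelope \cite{EHS}. In all cases it is faithful, since the evaluation morphism of a non-zero object is an epimorphism. Vector spaces satisfy (N), so Lemmas \ref{ultra} and \ref{admissible} show that $\Ind\V$ is Nakayama.
\end{proof}

\begin{remark}
Condition (N) does not always hold. In the Delannoy category \cite{HSS}, the indicator functions of the bounded intervals $(a,b]$ span an idempotent algebra without unit; compare \cite[Example 3.4]{ES}. The first assertion of Theorem \ref{tensor} still applies there.
\end{remark}

\end{document}
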